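\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Ideals of operators and primariness of $L^{p_1}(L^{p_2}(\cdots L^{p_n}))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ and all exponents $1\leq p_1,\dots,p_n\leq\infty$, the mixed-norm space $E=L^{p_1}(L^{p_2}(\cdots L^{p_n}))$ is shown to be primary, and $L(E)$ is shown to have a unique maximal ideal. The same holds for the Bochner spaces $L^p(L^\infty)$ and $L^p(C[0,1])$, and for $C([0,1];L^p)$, $1\leq p<\infty$. The proof combines a sliding hump argument of Leung \cite{L} with random translations of the inner variables.
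\end{abstract}

\maketitle

A Banach space $E$ is {\em primary} if, whenever $E=Y\oplus Z$, one of $Y$ and $Z$ is isomorphic to $E$. The problem of deciding which classical spaces are primary goes back to Lindenstrauss \cite{Li}. It is closely tied to the ideal structure of $L(E)$, since the usual way to solve it is to show that the set
\[ \M_E=\{T\in L(E): 1_E \text{ does not factor through } T\} \]
of Dosev and Johnson \cite{DJ} is the unique maximal ideal. The spaces $L^p$ were dealt with in the 1970s \cite{AEO, ES, M}, but mixed norms have proved harder. Capon \cite{C1} showed that $L^p(L^q)$ is primary for $1<p,q<\infty$. Forty years later, Lechner, Motakis, M\"uller and Schlumprecht \cite{LMMS2} settled $L^1(L^q)$, and $L^p(L^1)$ is treated in \cite{AA}. For $\ell^\infty(L^q)$, see \cite{A, Mu, W}. To our knowledge, the problem has remained open for $L^p(L^\infty)$, and also for three or more variables, where factorization of the identity has been studied for operators with large diagonal \cite{LMMS1}. A recent catalogue of the known cases is given in \cite{AK}. In this note we solve the problem for any number of variables and all exponents (Theorem \ref{main}).

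We follow the plan by which Leung \cite{L} found the maximal ideal of operators on $(\oplus\ell^\infty(n))_{\ell^1}$. He first isolates the diagonal blocks of an operator, and then applies a dichotomy to them. The entries on one side of the diagonal need not be small, and his idea \cite[Theorem 5]{L} is to cancel them by subtracting paired blocks. In Theorem \ref{hump} we use this idea in dual form, together with a limiting procedure as in Bourgain's localization method \cite{B}, to remove all variables with exponent $\infty$. The dichotomy then comes from Proposition \ref{step}, which removes the other variables one at a time. Random signs on Haar functions are taken from \cite{Le, LMMS2}, and changing signs in the outer variable is in the spirit of Capon's work \cite{C1, C2}. The new ingredient is to {\em translate} the inner variables by a rapidly oscillating function of the outer one. This requires no unconditionality.

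Scalars may be real or complex, and $\la f,g\ra=\int fg$. We replace $[0,1]$ by the group $\Delta=\{-1,1\}^\N$ with its Haar probability measure, and write $x(k)$ for the coordinates of $x\in\Delta$. A {\em cell of generation $N$} in $\Delta^n$ is obtained by prescribing the first $N$ coordinates of each of the $n$ variables, and $\E_N$ is the corresponding conditional expectation. A {\em Walsh function} is a finite product of coordinates. It has generation at most $N$ if $\E_N$ fixes it. {\em Step functions} are linear combinations of Walsh functions.

For $\bp=(p_1,\dots,p_n)\in[1,\infty]^n$, let $L^\bp$ be the space of measurable functions on $\Delta^n$ with finite norm
\[ \|f\|_\bp=\bigl\|\cdots\|f(x_1,\dots,x_n)\|_{L^{p_n}(dx_n)}\cdots\bigr\|_{L^{p_1}(dx_1)}. \]
The following facts are standard; see \cite{BP}. We have $\|f\|_1\leq\|f\|_\bp\leq\|f\|_\infty$. The norm $\|f\|_\bp$ is the supremum of $|\la f,g\ra|$ over bounded $g$ in the unit ball of $L^{\bp'}$, where $\bp'$ consists of the conjugate exponents. Fatou's lemma holds for $\|\cdot\|_\bp$, and a conditional expectation acting in one of the variables is a contraction. If all exponents are finite, then $L^\bp$ is the iterated Bochner space, dominated convergence holds in it, and the step functions are dense.

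Fix $\bp$ and let $E=L^\bp$. Let $s=(s_1,\dots,s_r)$ be the variables with finite exponents and $t=(t_1,\dots,t_d)$ those with exponent $\infty$, each list in its original order. Let $\bq=(q_1,\dots,q_r)$ be the finite exponents, and put $F=L^\bq$. (If $r=0$, then $F$ is the scalar field.) Moving an essential supremum outwards does not increase a mixed norm, so
\[ \esssup_t\|f(\cdot,t)\|_F\leq\|f\|_E. \]
In particular, $E\subseteq L^1(\Delta^d;F)$. An operator $U\in L(F)$ acts on $L^1(\Delta^d;F)$ by $(\hat Uf)(\cdot,t)=U(f(\cdot,t))$. We write $\tn{U}\in[0,\infty]$ for the norm of $\hat U$ as an operator on $E$.

Suppose that $d\geq1$ and $T\in L(E)$. Fix disjoint sets $D_1,D_2,\ldots\subseteq\Delta$ of positive measure, and put $D_\bm=D_{m_1}\times\cdots\times D_{m_d}$ for $\bm\in\N^d$. Define contractions $J_\bm:F\to E$ and $P_\bm:E\to F$ by letting $J_\bm u=u\otimes1_{D_\bm}$ and letting $P_\bm f$ be the mean of $f(\cdot,t)$ over $t\in D_\bm$. Set $T_{\bm\bm'}=P_\bm TJ_{\bm'}$. For a Walsh function $v$ of $s$, let
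\[ \mu_v(\bm,\bm')=\sup\{|\la T_{\bm\bm'}u,v\ra|:\|u\|_\infty\leq1\}. \]
A finite sum $\sum J_{\bm'}u_{\bm'}$ with $\|u_{\bm'}\|_\infty\leq1$ lies in the unit ball of $E$. Hence
\begin{equation}\label{rows}
\sum_{\bm'}\mu_v(\bm,\bm')\leq\|T\|.
\end{equation}
A {\em frame of generation $N$} is a family $\gamma=(\gamma_1,\dots,\gamma_d)$ of injections from the set of cells of generation $N$ in $\Delta$ into $\N$. For a cell $Q=Q_1\times\cdots\times Q_d$ of generation $N$, write $\gamma(Q)=(\gamma_1(Q_1),\dots,\gamma_d(Q_d))$.

\begin{lem}\label{frames}
There are frames $\gamma^N$ of generation $N$, $N\in\N$, such that the maps $\gamma^N_1$ have pairwise disjoint ranges and, for all Walsh functions $u,v$ of $s$ of generation at most $N$,
\begin{enumerate}
\item[(a)] the numbers $\la T_{\gamma^N(Q)\gamma^N(Q)}u,v\ra$ differ from each other by at most $1/N$ as $Q$ varies;
\item[(b)] $\sum_{Q\neq Q'}\mu_v(\gamma^N(Q),\gamma^N(Q'))\leq2^{-nN}/N$.
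\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the earlier frames have been chosen, and let $k$ exceed all values of their first components. Colour the points $\bm$ with $m_1>k$ by finitely many colours, so that each of the finitely many bounded functions $\bm\mapsto\la T_{\bm\bm}u,v\ra$ varies by at most $1/N$ on each colour class. By the product Ramsey theorem \cite{GRS}, for every $l$ there is a monochromatic set $A_1\times\cdots\times A_d$ with $|A_j|=l$ for all $j$. Any frame with values in this set satisfies (a).

Choose injections $\gamma_j$ into $A_j$ independently and uniformly at random. If $Q\neq Q'$, then, conditionally on $\gamma(Q)$, no value of $\gamma(Q')$ has probability greater than $1/(l-1)$. By (\ref{rows}), the expectation of $\mu_v(\gamma(Q),\gamma(Q'))$ is at most $\|T\|/(l-1)$. The number of triples $(v,Q,Q')$ does not depend on $l$, so some choice satisfies (b) when $l$ is large.
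\end{proof}

We will need Rosenthal's lemma \cite[Lemma 1.1]{R}. It states that if $(\nu_N)$ is a uniformly bounded sequence of finitely additive positive measures on the subsets of $\N$ and $\delta>0$, then every infinite subset of $\N$ contains an infinite set $M$ such that $\nu_N(M\setminus\{N\})<\delta$ for all $N\in M$.

\begin{thm}\label{hump}
Suppose that $d\geq1$ and $T\in L(E)$. There are $R,S\in L(E)$ and $U\in L(F)$ such that $RS=1_E$, $\|R\|\leq2$, $\|S\|\leq1$ and $RTS=\hat U$ on $E$.
\end{thm}

\begin{proof}
Let $\theta$ denote the variables, if any, that precede $t_1$. Let $X$ be the mixed-norm space in $t_1$ and the variables after it, and put $\|f\|_b=\esssup_\theta\|f(\theta,\cdot)\|_X$. Then $\|f\|_E\leq\|f\|_b$. Since the exponents of $\theta$ are finite, $E_b=\{f:\|f\|_b<\infty\}$ is dense in $E$.

Let $\E^X_N$ be the conditional expectation of generation $N$ acting only in the variables of $X$. For a cell $Q\subseteq\Delta^d$ of generation $N$, let $f_{N,Q}\in F$ be the common value of $(\E^X_Nf)(\cdot,t)$ for $t\in Q$. Then
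\begin{equation}\label{sup}
\|f_{N,Q}\|_\infty\leq2^{nN}\|f\|_b.
\end{equation}
With the frames of Lemma \ref{frames}, define
\[ S_Nf=\sum_QJ_{\gamma^N(Q)}f_{N,Q},\qquad R_Ny=\sum_Q(P_{\gamma^N(Q)}y)\otimes1_Q. \]
Relabelling sets in a variable with exponent $\infty$ does not change the norm. Hence $\|R_N\|\leq1$ and $\|S_Nf(\theta,\cdot)\|_X\leq\|f(\theta,\cdot)\|_X$. The function $S_Nf$ vanishes unless $t_1$ belongs to $Z_N=\bigcup\{D_m:m\in\operatorname{range}\gamma^N_1\}$, and the sets $Z_N$ are disjoint. Consequently, any pointwise sum of distinct operators $S_N$ is a contraction for both $\|\cdot\|_E$ and $\|\cdot\|_b$. Moreover,
\begin{equation}\label{RS}
R_NS_N=\E^X_N,\qquad R_NS_l=0\quad\text{if } l\neq N.
\end{equation}

A {\em test function} is a function $\psi=v\otimes1_{Q_0}$, where $v$ is a Walsh function of $s$ and $Q_0\subseteq\Delta^d$ is a cell. There are countably many. Given $\psi$, put $\varphi_N(y)=\la R_NTy,\psi\ra$ and, for $H\subseteq\N$,
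\[ \nu_N(H)=\sup\Bigl\{|\varphi_N(y)|:\|y\|_b\leq1,\ y=0\text{ unless }t_1\in\bigcup_{l\in H}Z_l\Bigr\}. \]
If two functions have disjoint supports in the variable $t_1$, then the $\|\cdot\|_b$-norm of their sum is the larger of their norms. So $\nu_N$ is finitely additive, with total mass at most $\|T\|$. By a diagonal argument, there is an infinite set $M\subseteq\N$ with the following properties.
\begin{enumerate}
\item[(i)] For all Walsh functions $u,v$ of $s$, the numbers $\la T_{\gamma^N(Q)\gamma^N(Q)}u,v\ra$ converge along $M$, uniformly in $Q$, to a limit $\beta(u,v)$.
\item[(ii)] For each $\psi$, the sequence $\varphi_N(y)$ converges along $M$ for every $y$ in the linear span of the spaces $J_\bm F$.
\item[(iii)] For each $\psi$ and $\delta>0$ there is $N_0$ such that, for all $N\in M$ with $N>N_0$, we have $\nu_N(\{l\in M:l>N_0,\ l\neq N\})<\delta$.
\end{enumerate}
Here (i) uses Lemma \ref{frames}(a), (ii) uses the separability of $F$, and (iii) uses Rosenthal's lemma. The convergence in (i) extends to all $u\in F$ and all step functions $v$, and $|\beta(u,v)|\leq\|T\|\,\|u\|_F\|v\|_\infty$.

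Let $f\in E_b$ and $\psi=v\otimes1_{Q_0}$. For large $N$,
\[ \varphi_N(S_Nf)=\sum_{Q\subseteq Q_0}\sum_{Q'}|Q|\,\la T_{\gamma^N(Q)\gamma^N(Q')}f_{N,Q'},v\ra. \]
By (\ref{sup}) and Lemma \ref{frames}(b), the terms with $Q\neq Q'$ contribute at most $\|f\|_b/N$. The other terms add up to $\int_{Q_0}\la T^N_t(\E^X_Nf)(\cdot,t),v\ra\,dt$, where $T^N_t=T_{\gamma^N(Q)\gamma^N(Q)}$ for $t\in Q$. Now $\E^X_Nf\to f$ in $L^1(\Delta^d;F)$, because this is a mixed-norm space with finite exponents. Thus (i) and dominated convergence give
\begin{equation}\label{diag}
\lim_{N\in M}\varphi_N(S_Nf)=\int_{Q_0}\beta(f(\cdot,t),v)\,dt.
\end{equation}

We now pair the blocks. Write $M=\{N_1'<N_1<N_2'<N_2<\cdots\}$, and set
\[ S=\sum_kS_{N_k},\qquad L_k=R_{N_k}-R_{N_k'}. \]
Given $\delta>0$, take $N_0$ from (iii) and write $Sf=y_0+y_1$, where $y_0=\sum_{N_k\leq N_0}S_{N_k}f$. By (ii), $\varphi_{N_k}(y_0)-\varphi_{N'_k}(y_0)\to0$. By (iii), both $|\varphi_{N_k}(y_1-S_{N_k}f)|$ and $|\varphi_{N_k'}(y_1)|$ are at most $\delta\|f\|_b$ for large $k$. As $\delta$ is arbitrary, (\ref{diag}) yields
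\begin{equation}\label{limit}
\lim_k\la L_kTSf,v\otimes1_{Q_0}\ra=\int_{Q_0}\beta(f(\cdot,t),v)\,dt.
\end{equation}
By density, (\ref{limit}) holds for all $f\in E$.

Fix a free ultrafilter $\mathcal U$ on $\N$. For $y\in E$, let $z_N(y)=\lim_{k\to\mathcal U}\E_NL_ky$, the limit being taken in the finite dimensional range of $\E_N$. Then $(z_N(y))$ is a martingale with $\|z_N(y)\|_1\leq\|z_N(y)\|_E\leq2\|y\|_E$. It converges almost everywhere, and we call the limit $Ry$. The map $R$ is linear, and $\|R\|\leq2$ by Fatou's lemma. By (\ref{RS}), $L_kSf=\E^X_{N_k}f\to f$ in $L^1$. So $z_N(Sf)=\E_Nf$, and $RS=1_E$.

It remains to identify $RTS$. For $u\in F$, put $U_Nu=\sum_v\beta(u,v)v$, summed over the Walsh functions of generation at most $N$. Then $\|U_Nu\|_1\leq\|T\|\,\|u\|_F$. By (\ref{limit}),
\[ z_N(TSf)=\sum_Q(U_Nf_Q)\otimes1_Q, \]
where $Q$ runs over the cells of generation $N$ and $f_Q$ is the mean of $f(\cdot,t)$ over $Q$. This has two consequences. First, $\|RTSf\|_1\leq\|T\|\,\|f\|_{L^1(\Delta^d;F)}$. Second, $RTS(u\otimes1_{Q_0})=Uu\otimes1_{Q_0}$ for every cell $Q_0$, where $Uu=\lim_NU_Nu$ almost everywhere. The choice $Q_0=\Delta^d$ shows that $U\in L(F)$. Thus $RTS$ and $\hat U$ are both continuous from $E$, with the norm of $L^1(\Delta^d;F)$, into $L^1$. They agree on a dense subspace, so they are equal.
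\end{proof}

Next we turn to operators on $F$. Call an operator $V$ {\em admissible} if $Vf=\sigma\cdot(f\circ\Phi)$, where $\sigma:\Delta^r\to\{-1,1\}$ and $\Phi=(\Phi_1,\dots,\Phi_r):\Delta^r\to\Delta^r$ are measurable, $\Phi_j$ depends only on $s_1,\dots,s_j$, and $s_j\mapsto\Phi_j(s_1,\dots,s_j)$ is measure preserving whenever $s_1,\dots,s_{j-1}$ are fixed. Computing norms from the innermost variable outwards shows that $V$ is an isometry for every mixed norm. Define $V^*$ on $L^1$ by $\la V^*f,g\ra=\la f,Vg\ra$, $g\in L^\infty$. By duality, $V^*$ is a contraction for every mixed norm, and $V^*V$ is the identity. Products of admissible operators are admissible. Since $\hat V$ is admissible on $\Delta^n$ and $\widehat{V^*}=(\hat V)^*$, we have
\begin{equation}\label{adm}
\tn{V}\leq1,\qquad\tn{V^*}\leq1.
\end{equation}

For $0\leq i\leq r$, say that $U\in L(F)$ is {\em $i$-local} if it commutes with multiplication by every Walsh function of $\theta=(s_1,\dots,s_i)$. By dominated convergence, it then commutes with multiplication by every bounded measurable function of $\theta$. Let $X$ be the mixed-norm space in the remaining variables, and let $x\in X$. Testing $U$ on the functions $1_A(\theta)x$ shows that $\|U(1\otimes x)(\theta,\cdot)\|_X\leq\|U\|\,\|x\|$ almost everywhere. Apply this to the rational linear combinations of Walsh functions, and discard a null set. We obtain operators $U_\theta\in L(X)$ with $\|U_\theta\|\leq\|U\|$ such that $\theta\mapsto U_\theta x$ is Borel for each $x$, and
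\begin{equation}\label{fibre}
(Uf)(\theta,\cdot)=U_\theta(f(\theta,\cdot)),\qquad f\in F.
\end{equation}

For a cell $I\subseteq\Delta$ of generation $m$, let $h_I(\omega)=1_I(\omega)\,\omega(m+1)$. Let $\mathcal R_m$ be the finite set of functions $\sum_I\eta_Ih_I$, where $\eta_I=\pm1$ and $I$ runs over the cells of generation $m$. If $u$ is a $\pm1$-valued function with $\E_mu=u$ and $\rho\in\mathcal R_m$, then $\E_m(\rho u)=0$. Hence
\begin{equation}\label{RL}
|\la g,\rho u\ra|\leq\|g-\E_mg\|_1,\qquad g\in L^1.
\end{equation}
For $1\leq q<\infty$ and $B\in L(L^q(\Delta))$, put $d_m(B)=\sum_I|I|^{-1}\la Bh_I,h_I\ra1_I$. Note that $\|d_m(B)\|_\infty\leq\|B\|$.

\begin{lem}\label{signs}
Let $B\in L(L^q(\Delta))$, $1\leq q<\infty$, and let $u,v$ be $\pm1$-valued step functions. As $m\to\infty$,
\begin{enumerate}
\item[(a)] $\la B(\rho u),v\ra$ and $\la Bu,\rho v\ra$ tend to $0$ uniformly for $\rho\in\mathcal R_m$;
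\item[(b)] the mean of $|\la B(\rho u),\rho v\ra-\la d_m(B),uv\ra|^2$ over $\rho\in\mathcal R_m$ tends to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply (\ref{RL}) to $g=B'v$ and to $g=Bu$. For (b), let $m$ be so large that $u$ and $v$ are constant on the cells of generation $m$, and put $b_{IJ}=\la Bh_I,h_J\ra$. The difference in (b) equals $\sum_{I\neq J}\eta_I\eta_Ju(I)v(J)b_{IJ}$, so its mean square is at most $2\sum_{I,J}|b_{IJ}|^2$. We have $|b_{IJ}|\leq2^{-m}\|B\|$ and $\sum_J|b_{IJ}|\leq\|Bh_I\|_1\leq2^{-m/q}\|B\|$. Therefore $\sum_{I,J}|b_{IJ}|^2\leq2^{-m/q}\|B\|^2$.
\end{proof}

\begin{prop}\label{step}
Let $1\leq i\leq r$, let $U\in L(F)$ be $(i-1)$-local, and let $\ep>0$. There is an admissible operator $V$ such that $V^*UV=W+K$, where $W\in L(F)$ is $i$-local and $\tn{K}\leq\ep$.
\end{prop}

\begin{proof}
Write $s=(\theta,\omega,\tau)$, where $\theta=(s_1,\dots,s_{i-1})$, $\omega=s_i$, and $\tau$ belongs to the group $G=\Delta^{r-i}$. Enumerate the coordinates of $G$ in a single sequence, so that its Walsh functions $w_A$ are indexed by the finite sets $A\subseteq\N$. (If $i=r$, only $A=\emptyset$ occurs, and $\xi$ below is omitted.) With $U_\theta$ as in (\ref{fibre}), define operators $B^\theta_{AA'}$ on $L^{q_i}(\Delta)$, of norm at most $\|U\|$, by
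\[ \la B^\theta_{AA'}u,v\ra=\la U_\theta(u\otimes w_A),v\otimes w_{A'}\ra. \]

The family $d_m(\theta)=(d_m(B^\theta_{AA'}))_{A,A'}$ is a point of a countable product of weak$^*$ compact balls of $L^\infty$. This product is compact and metrizable, and $d_m$ is a Borel function of $\theta$. Take successively finer finite Borel partitions of the product, with mesh tending to $0$. At each stage select the first piece, inside the one selected before, that contains $d_m(\theta)$ for infinitely many $m$. The closures of the selected pieces shrink to a cluster point $(a^\theta_{AA'})_{A,A'}$ of the sequence $(d_m(\theta))_m$, and this point is a Borel function of $\theta$.

Fix $\theta$ and drop it from the notation for the moment. We choose $m_1<m_2<\cdots$ and $\rho_k\in\mathcal R_{m_k}$ recursively. Writing $\rho_C=\prod_{j\in C}\rho_j$, we require that
\begin{equation}\label{choice}
|\la B_{AA'}\rho_C,\rho_{C'}\ra-\la a_{AA'},\rho_C\rho_{C'}\ra|<\ep8^{-k}
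\end{equation}
whenever $A,A',C,C'\subseteq\{1,\dots,k\}$ and $k\in C\cup C'$. Suppose that $\rho_1,\dots,\rho_{k-1}$ have been chosen, and let $u=\rho_{C\setminus\{k\}}$ and $v=\rho_{C'\setminus\{k\}}$. If $k$ belongs to just one of $C$ and $C'$, then both terms in (\ref{choice}) tend to $0$ as $m_k\to\infty$, uniformly in $\rho_k$, by Lemma \ref{signs}(a) and (\ref{RL}). If $k$ belongs to both, then $\rho_C\rho_{C'}=uv$. Let $m_k\to\infty$ along a subsequence on which $d_m$ converges to $(a_{AA'})$. By Lemma \ref{signs}(b), the mean square over $\rho_k\in\mathcal R_{m_k}$ of the left side of (\ref{choice}) tends to $0$. Only finitely many conditions are involved, so a suitable pair $(m_k,\rho_k)$ exists. We take the first one in a fixed enumeration of the countably many candidates. Then $\rho_k$ depends measurably on $\theta$.

The function $\rho_k$ is $\omega(m_k+1)$ times a function of the first $m_k$ coordinates, and $\rho_1,\dots,\rho_{k-1}$ depend only on those coordinates. So the $\rho_k$ are independent symmetric signs. Put
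\[ \phi=(\rho_2,\rho_4,\rho_6,\dots):\Delta\to\Delta,\qquad\xi=(\rho_3,\rho_5,\rho_7,\dots):\Delta\to G, \]
and, using the group operation of $G$,
\[ (V_\theta f)(\omega,\tau)=\rho_1(\omega)\,f(\phi(\omega),\xi(\omega)\tau). \]
Both $\phi$ and the translations preserve measure. Hence $(Vf)(\theta,\cdot)=V_\theta(f(\theta,\cdot))$ defines an admissible operator $V$.

For a Walsh function $\chi=w_H\otimes w_A$ of $(\omega,\tau)$, we have
\[ V_\theta\chi=\rho_C\otimes w_A,\qquad\text{where}\quad C=\{1\}\cup2H\cup(2A+1). \]
The set $C$ determines $\chi$, and $A\subseteq\{1,\dots,\max C\}$. The latter fact is the purpose of the translation: it makes (\ref{choice}) apply to every matrix entry. Let $\chi'$ be a second Walsh function, with associated sets $A'$ and $C'$, and put
\[ \kappa_\theta(\chi,\chi')=\la V_\theta^*U_\theta V_\theta\chi,\chi'\ra-\la a_{AA'},\rho_C\rho_{C'}\ra. \]
The first term equals $\la B_{AA'}\rho_C,\rho_{C'}\ra$. At most $4^k$ pairs $(\chi,\chi')$ have $\max(C\cup C')=k$, so (\ref{choice}) gives $\sum_{\chi,\chi'}|\kappa_\theta(\chi,\chi')|\leq\ep$. Define
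\[ K_\theta f=\sum_{\chi,\chi'}\kappa_\theta(\chi,\chi')\la f,\chi\ra\chi',\qquad(Kf)(\theta,\cdot)=K_\theta(f(\theta,\cdot)). \]
Then $|Kf|\leq\ep\iint|f|\,d\omega\,d\tau$ pointwise. Integration in the variables $\omega$ and $\tau$ is a contraction on both $F$ and $E$. Thus $K\in L(F)$ and $\tn{K}\leq\ep$.

Finally, let $W=V^*UV-K$. This operator is $(i-1)$-local, and its fibres satisfy
\[ \la W_\theta\chi,\chi'\ra=\la a_{AA'},\rho_C\rho_{C'}\ra. \]
The right side is unchanged when $\chi$ and $\chi'$ are multiplied by the same Walsh function $w$ of $\omega$. Hence $wW_\theta w=W_\theta$, and $W$ is $i$-local.
\end{proof}

\begin{lem}\label{mult}
Let $W\in L(F)$ be $r$-local and let $\ep>0$. There are an admissible operator $V$ and a scalar $\lambda$ such that $\tn{V^*WV-\lambda1_F}\leq\ep$.
\end{lem}

\begin{proof}
By (\ref{fibre}), $W$ is multiplication by a function $a\in L^\infty$. Choose $n_1<n_2<\cdots$ with $\|a-\E_{n_k-1}a\|_1\leq\ep2^{-(r+1)k}$. Let $Vf=f\circ\Phi$, where $\Phi_j(s)=(s_j(n_k))_{k=1}^\infty$. Then $V^*WV$ is multiplication by $b=V^*a$. If $w$ is a Walsh function of generation exactly $k\geq1$, then $\E_{n_k-1}Vw=0$, so
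\[ |\la b,w\ra|=|\la a,Vw\ra|\leq\ep2^{-(r+1)k}. \]
There are at most $2^{rk}$ such functions $w$. Summing the Walsh series of $b$ gives $\|b-\lambda\|_\infty\leq\ep$ for $\lambda=\int a$.
\end{proof}

The two reductions combine to give our main theorem.

\begin{thm}\label{main}
Let $E=L^{p_1}(L^{p_2}(\cdots L^{p_n}))$, where $1\leq p_1,\dots,p_n\leq\infty$. For every $T\in L(E)$ and $\ep>0$, there are $R,S\in L(E)$ and a scalar $\lambda$ such that
\[ RS=1_E,\qquad\|R\|\leq2,\qquad\|S\|\leq1,\qquad\|RTS-\lambda1_E\|\leq\ep. \]
If all exponents are finite, one may take $\|R\|\leq1$. Consequently, $1_E$ factors through $T$ or through $1_E-T$, the set $\M_E$ is the unique maximal ideal of $L(E)$, and $E$ is primary.
\end{thm}

\begin{proof}
Theorem \ref{hump} gives $R_0$, $S_0$ and $U_0\in L(F)$ with $R_0TS_0=\hat U_0$. If $d=0$, take instead $R_0=S_0=1_E$ and $U_0=T$. If $r=0$, then $U_0$ is a scalar and the first assertion is proved. Otherwise, let $\delta=\ep/(r+1)$. Every operator on $F$ is $0$-local. So Proposition \ref{step} successively provides admissible operators $V_i$ and $i$-local operators $U_i$, $1\leq i\leq r$, with
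\[ \tn{V_i^*U_{i-1}V_i-U_i}\leq\delta. \]
Lemma \ref{mult} provides $V_{r+1}$ and $\lambda$ with $\tn{V_{r+1}^*U_rV_{r+1}-\lambda1_F}\leq\delta$. Put $V=V_1\cdots V_{r+1}$. By (\ref{adm}), $\tn{V^*U_0V-\lambda1_F}\leq\ep$. The operators $R=\widehat{V^*}R_0$ and $S=S_0\hat V$ are as required.

The consequences follow in the usual way. Take $\ep<1/2$. One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$, so one of $RTS$ and $R(1_E-T)S$ is invertible. Thus $1_E$ factors through $T$ or $1_E-T$. If $T_1,T_2\in\M_E$ and $A(T_1+T_2)B=1_E$, then $AT_1B$ and $1_E-AT_1B=AT_2B$ both lie in $\M_E$, which is impossible. So $\M_E$ is an ideal, and it contains every proper ideal.

If $P$ is a projection on $E$, then $1_E$ factors through $P$ or $1_E-P$. The range of that projection contains a complemented copy of $E$. Splitting the first variable shows that $E$ is isometric to $\ell^{p_1}(E)$. By Pe\l czy\'nski's decomposition method \cite{P}, that range is isomorphic to $E$.
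\end{proof}

The Bochner space $L^p(L^\infty)$ is a proper subspace of the mixed-norm space with the same exponents, so it needs separate mention. We treat it together with two related spaces. In part (b) we look at the diagonal atoms of the measures representing an operator on $C(\Delta)$, a familiar device; see, e.g., \cite{We}.

\begin{thm}\label{variants}
Let $F=L^{q_1}(\cdots L^{q_r})$, where $r\geq1$ and $1\leq q_1,\dots,q_r<\infty$. Let $Y$ be one of the following spaces:
\begin{enumerate}
\item[(a)] the Bochner space $F(L^\infty)$;
\item[(b)] the Bochner space $F(C[0,1])$;
\item[(c)] the space $C([0,1];F)$.
\end{enumerate}
Then $\M_Y$ is the unique maximal ideal of $L(Y)$, and $Y$ is primary.
\end{thm}

\begin{proof}
By Milutin's theorem \cite[Theorem 4.4.8]{AlK}, we may replace $C[0,1]$ by $C(\Delta)$. The space $Y$ is isomorphic to $\ell^{q_1}(Y)$ in cases (a) and (b), and to $c_0(Y)$ in case (c). As in the last proof, it suffices to find, for $T\in L(Y)$ and $\ep>0$, operators $R,S$ and a scalar $\lambda$ with $RS=1_Y$ and $\|RTS-\lambda1_Y\|$ at most a fixed multiple of $\ep$. Let $E=L^{(\bq,\infty)}$.

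(a) Here $Y$ is the closed linear span in $E$ of the functions $u\otimes z$, with $u\in F$ and $z\in L^\infty$. It contains each $J_\bm F$, it is invariant under multiplication by bounded functions of $t$, and $Y\cap E_b$ is dense in it. No variable follows $t_1$, so the operators $S_N$, $R_N$, $S$ and $R$ in the proof of Theorem \ref{hump} act on $u\otimes z$ by changing $z$ alone. Hence they preserve $Y$. Lemma \ref{frames} and that proof therefore apply to $T\in L(Y)$, with the supremum defining $\nu_N$ taken over $y\in Y$. The operators $\hat V$ and $\widehat{V^*}$ also preserve $Y$, and we conclude as in Theorem \ref{main}.

(b) Here $Y$ is the closure of the step functions in $E$. For $1\leq i\leq r$, the proof of Proposition \ref{step} applies to operators on $Y$, with $t$ included in $\tau$ and with the operator norm in place of $\tn{\cdot}$. Indeed, the step functions are dense, the fibres in (\ref{fibre}) are separable, and $\theta$ and $\omega$ have finite exponents. The operators $V$ and $V^*$ preserve $Y$, because they map a function $g(s)w(t)$, with $w$ a Walsh function, to a function of the same form. So does $K$, by its defining series. After $r$ steps, and up to an error $\ep$, we may therefore assume that $T$ is given as in (\ref{fibre}) by operators $T_s\in L(C(\Delta))$, $s\in\Delta^r$.

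Let $A\in L(C(\Delta))$. For $N\in\N$ and $\lambda$ in a countable dense set of scalars, consider the set of $t\in\Delta$ such that $|Af(t)-\lambda f(t)|\leq\ep\|f\|$ for all $f$ supported in the cell of generation $N$ that contains $t$. These sets are closed. They cover $\Delta$, as one sees by taking $\lambda$ close to $(A'\delta_t)(\{t\})$ and $N$ large. By Baire's theorem, one of them contains a cell $I$, which we may take of generation at least $N$. Identify $I$ with $\Delta$ in the natural way. Let $S_I$ be extension by zero from $I$, and let $R_I$ be restriction to $I$. Then $R_IS_I$ is the identity and $\|R_IAS_I-\lambda1_{C(\Delta)}\|\leq\ep$.

For each $s$, take the first pair $(I,\lambda)$ in a fixed enumeration that satisfies this inequality for $A=T_s$. This choice is measurable in $s$. It gives contractions $R,S$ on $Y$ with $RS=1_Y$ such that $RTS$ is within $\ep$ of multiplication by a bounded function of $s$. Lemma \ref{mult} completes this case.

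(c) We claim that each $t\in\Delta$ lies in a cell $I$ such that
\begin{equation}\label{atom}
\|Tf(t)-T(1_I\otimes f(t))(t)\|_F\leq\ep\|f\|\quad\text{for all $f\in Y$ supported in $I$}.
\end{equation}
If not, every cell containing $t$ supports a function $g$ with $\|g\|\leq2$, $g(t)=0$ and $\|Tg(t)\|_F>\ep$. After a small perturbation, $g$ vanishes near $t$. We thus obtain a sequence $(g_k)$ of such functions with disjoint supports. All finite sums $\sum\pm Tg_k(t)$ then have norm at most $2\|T\|$. This is impossible, since $F$ has finite cotype.

For fixed $I$, the set of $t\in I$ satisfying (\ref{atom}) is closed. By Baire's theorem, there are cells $I'\subseteq I$ such that (\ref{atom}) holds for all $t\in I'$. The operators $T_tu=T(1_I\otimes u)(t)$ on $F$ depend continuously on $t$ in the strong operator topology. The unit ball $\mathcal B$ of $L(F)$ is a Polish space in this topology. Consider the set of quadruples $(t,R,S,\lambda)$, with $t\in I'$, $R,S\in\mathcal B$ and $\lambda$ a scalar, such that $RS=1_F$ and $\|RT_tS-\lambda1_F\|\leq\ep$. It is closed, and it projects onto $I'$ by Theorem \ref{main}. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}, it has a measurable section $t\mapsto(R_t,S_t,\lambda_t)$. By Lusin's theorem, this section is continuous on some Cantor set $C\subseteq I'$. Shrinking $C$, we may assume that $|\lambda_t-\lambda|\leq\ep$ on $C$ for some $\lambda$.

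Let $\pi:I\to C$ be a continuous retraction. For $f\in C(C;F)$, let $Sf(t)=S_{\pi(t)}f(\pi(t))$ on $I$ and $Sf=0$ off $I$. For $g\in Y$, let $Rg(t)=R_tg(t)$, $t\in C$. Then $RS$ is the identity on $C(C;F)$, and (\ref{atom}) shows that $RTS$ is within $3\ep$ of $\lambda$ times the identity. Since $C(C;F)$ is isometric to $Y$, we are done.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{main} is uniform in $T$. For every $\ep>0$, the identity can be written as $ATB$ or as $A(1_E-T)B$ with $\|A\|\,\|B\|\leq4+\ep$, and $2+\ep$ suffices if all exponents are finite. In the terminology of \cite{AK}, every mixed-norm Lebesgue space thus has the uniform primary factorisation property, with a constant that depends neither on the exponents nor on their number.

\end{document}
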